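# Two length inequalities and the $h$-function: a short proof of the Meng–Mukhopadhyay theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng and Mukhopadhyay constructed the $h$-function of a pair of ideals in a local ring of prime characteristic, and obtained a local Hilbert–Kunz density function as its derivative. We give a short, self-contained proof of their main results, for modules and for all the families of ideals they allow. Convergence and Lipschitz continuity both follow from one inequality about cokernels. The results on derivatives follow from one double count, which shows that $h(s)$ is a concave function of a power of $s$.

## 1. Statements and background

Let $(R,\mathfrak m,k)$ be a Noetherian $F$-finite local ring of characteristic $p$, and write $q=p^n$. Let $I=(x_1,\dots,x_\mu)$ be an ideal, with $\mu\ge1$ and $I^a=R$ for $a\le0$. Given ideals $J_n$ and a finitely generated module $M\neq0$ of dimension $d$, put
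$$K_n(s)=I^{\lceil sq\rceil}+J_n,\qquad h_n(s)=\frac{\ell(M/K_n(s)M)}{q^d},\qquad f_n(s)=q\bigl(h_n(s+\tfrac1q)-h_n(s)\bigr).$$
We treat both settings of [MM].

**(I) Families** (“Condition C” in [MM]). Here $R$ is a domain and $M=R$. There are $0\ne c\in R$ and $0\neq\phi\in\operatorname{Hom}_R(F_*R,R)$ with $cJ_n^{[p]}\subseteq J_{n+1}$ and $\phi(F_*J_{n+1})\subseteq J_n$ for all $n$. Moreover,
$$\text{for each }T>0\text{ there is an integer }B\text{ with }\mathfrak m^{Bq}\subseteq K_n(T)\text{ for all }n.\tag{$*$}$$

**(II) Modules.** Here $R$ and $M$ are arbitrary, and $J_n=J^{[q]}$ with $I+J$ an $\mathfrak m$-primary ideal. Then $(*)$ is automatic: if the $\mathfrak m$-primary ideal $L=I^{\lceil T\rceil}+J$ has $m$ generators, then $K_n(T)\supseteq L^{[q]}\supseteq L^{mq}$.

The *basic case* is (II) with $M=R$ a domain. It is also an instance of (I), with $c=1$ and any $\phi\ne0$.

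The main results are the following two theorems.

**Theorem A.** *In both settings, $h(s)=\lim h_n(s)$ exists for all real $s$. Fix $T>0$.*

1. *In (I), $|h_n(s)-h(s)|\le C/q$ for all $n$ and all $s\le T$, where $C$ depends only on $R,I,c,\phi,B$.*
2. *In (II), $h_n=h+O(1/q)$ uniformly on compact subsets of $(0,\infty)$. Also $h=\sum_P\ell(M_P)\,h_{R/P}$, where $P$ runs over the primes of $\operatorname{Supp}M$ with $\dim R/P=d$, and $h_{R/P}$ is the $h$-function of $R/P$.*
3. *In both settings, $h$ is Lipschitz on $(0,T]$. In (I) with $I\ne0$, it is Lipschitz on $(-\infty,T]$.*

The *density function* is $f=\lim f_n$, defined wherever this limit exists and is finite. As in [MM], continuity of $f$ and of $h'$ refers to the sets on which they are defined.

**Theorem B.** *In both settings:*

1. *The function $t\mapsto h(t^{1/\mu})$ is concave on $[0,\infty)$. The one-sided derivatives $h'_\pm(s)$ exist for all $s\ne0$ and agree outside a countable set.*
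2. *For $s\ne0$, we have $h'_+(s)\le\liminf f_n(s)\le\limsup f_n(s)\le h'_-(s)$.*
3. *For $s\neq0$, the following are equivalent: (a) $h$ is differentiable at $s$; (b) $h'$ is defined and continuous at $s$; (c) $f$ is defined and continuous at $s$. In the basic case they are also equivalent at $s=0$.*

We also prove the other two lettered theorems of [MM]. Write $e$ and $e_{HK}$ for the Hilbert–Samuel and Hilbert–Kunz multiplicities, and $L^*$ for tight closure.

**Theorem C.** *In the basic case, let $d'=\dim R/I$ and $r=d-d'$. Then*
$$\lim_{s\to0^+}\frac{h(s)}{s^r}=\gamma:=\frac1{r!}\sum_{P\supseteq I,\ \dim R/P=d'}e_{HK}(J,R/P)\,e(I,R_P).$$

**Theorem D.** *In the basic case, suppose that $J$ is $\mathfrak m$-primary. Put*
$$\alpha=\sup\{s>0:h(s)\ne e_{HK}(J)\},\qquad \nu_n=\max\{a:I^a\not\subseteq(J^{[q]})^*\},$$
*with $\sup\emptyset=0$. Then $\nu_n/q$ is nondecreasing, and $0\le\alpha-\nu_n/q\le(\mu+1)/q$.*

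### Previous results

Monsky [Mo] proved that $e_{HK}$ exists, and Trivedi [Tr] constructed the density function for standard graded rings. Blickle, Schwede and Tucker [BST] studied $h$ for a principal ideal of a regular ring. Taylor [Ta] proved existence and Lipschitz continuity when $I$ and $J$ are both $\mathfrak m$-primary. Meng [Me] later studied a multivariate version for sequences of elements.

Theorems A–D are due to Meng and Mukhopadhyay [MM], apart from two small gains: the Lipschitz bound now reaches $s=0$, and Theorem D has an error term. Theirs is the only earlier proof in this generality that I know.

### What is new

The contribution is the proof, which is simpler in three places.

* **Lipschitz continuity.** In [MM, §3.3] this is deduced from a theorem of Boij and Smith on Hilbert functions, followed by an averaging argument. Here it follows from multiplication by one element of $I$.
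* **Modules.** The proof in [MM, §3.4] uses a change of residue field, bounds on $\operatorname{Tor}_1$, and a second Cauchy-sequence argument. Here one pair of containments reduces modules to domains, and gives the associativity formula at the same time.
* **Derivatives and densities.** The proof in [MM, §§5–6] uses the Boij–Smith theorem, an integral transform of $h$, summation by parts, iterated limits, and Lebesgue theory. Here a double count makes a polygon concave, and Theorem B is read off from its chords.

Several ideas are borrowed. Step 1 of §3 is the argument of Monsky and of Polstra and Tucker [PT, §4], whose result [MM] quotes. I include its proof and keep its error term, which then also gives Theorem C. Such uniform estimates are used to exchange limits in [Sm] and [MM]. Containments like (2) below appear in [Ta] and [MM]. For graded modules over a polynomial ring, Lemma 2 is [BS, Theorem 2.1], and the idea of applying it to $h$ is from [MM]. The proof given here combines Macaulay’s use of monomial orders with a double count in the style of Sperner. The concavity in Theorem B is equivalent to the monotonicity of $h'_\pm(s)/s^{\mu-1}$ that [MM] derives from its transform.

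### Results used without proof

Theorems A and B use three classical facts.

* The Hilbert–Samuel polynomial of a module has degree equal to the dimension of the module.
* If $R$ is an $F$-finite local domain of dimension $d$ with fraction field $E$, then $[E:E^p]=[k:k^p]\,p^d$, and $\dim R_P+\dim R/P=d$ for every prime $P$ [Ku, §2].
* A concave function $\Phi$ on an open interval has finite one-sided derivatives, which agree outside a countable set. Both $\Phi'_+(t)$ and $\Phi'_-(t)$ tend to $\Phi'_+(t_0)$ as $t\downarrow t_0$, and to $\Phi'_-(t_0)$ as $t\uparrow t_0$ [Ro, Theorems 24.1 and 25.3].

Theorem C needs nothing more. Theorem D also uses, as in [MM], the Hochster–Huneke criterion stated in §5.

## 2. The two inequalities

**Lemma 1.** *Let $\psi:U\to V$ be a map of $R$-modules with cokernel $W$. Let $U'\subseteq U$ and $V'\subseteq V$ be submodules, and let $K$ be an ideal with $\psi(U')+KV\subseteq V'$. Then*
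$$\ell(V/V')\le\ell(U/U')+\ell(W/KW).$$

*Proof.* The cokernel of $U/U'\to V/V'$ is a quotient of $W/KW$. ∎

**Lemma 2.** *Let $N$ be a module with $\ell(N/IN)<\infty$, and put $D(a)=\ell(I^aN/I^{a+1}N)$. Then for all $a\ge0$,*
$$(a+1)\,D(a+1)\le(a+\mu)\,D(a).$$

*Proof.* Order $\mathbb N^\mu$ first by the total degree $|u|$ and then lexicographically. This order is compatible with addition. Put
$$G_u=\sum_{v\ge u}x^vN\Big/\sum_{v>u}x^vN,\qquad w(u)=\ell(G_u).$$
The $G_u$ are the successive quotients of a refinement of the $I$-adic filtration, so $D(a)=\sum_{|u|=a}w(u)$. Let $\mathbf e_i$ be the $i$-th unit vector. Multiplication by $x_i$ maps $G_u$ onto $G_{u+\mathbf e_i}$, so $w(u+\mathbf e_i)\le w(u)$. Therefore
$$(a+1)D(a+1)=\sum_{|v|=a+1}\sum_{i=1}^\mu v_i\,w(v)=\sum_{|u|=a}\sum_{i=1}^\mu(u_i+1)\,w(u+\mathbf e_i)\le(a+\mu)D(a).\qquad∎$$

## 3. Proof of Theorem A

For every real $t$ and every power $Q=p^j$,
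$$(I^{\lceil t\rceil})^{[Q]}\subseteq I^{\lceil tQ\rceil}\subseteq(I^{\lceil t\rceil-\mu})^{[Q]}.\tag{1}$$
The first containment is clear. The second holds because $|u|\ge tQ$ implies $\sum_i\lfloor u_i/Q\rfloor>t-\mu$. In setting (II), taking $t=sq$ gives
$$K_n(s)^{[Q]}\subseteq K_{n+j}(s)\subseteq K_n(s-\mu/q)^{[Q]}.\tag{2}$$

Let $W$ be a finitely generated module with $\dim W<d$, where the zero module has dimension $-\infty$. By $(*)$ and the Hilbert–Samuel theorem,
$$\ell(W/K_n(s)W)\le\ell(W/\mathfrak m^{Bq}W)=O(q^{d-1})\quad\text{uniformly for }s\le T.\tag{3}$$
Each of the three steps applies Lemma 1 and bounds its error term by (3). Put $\delta=[k:k^p]$, so that $F_*$ multiplies finite lengths by $\delta$.

### Step 1: convergence in setting (I)

Choose $0\ne x\in I$, or put $x=1$ if $I=0$. Write $K=K_n(s)$ and $K'=K_{n+1}(s)$. Then
$$cK^{[p]}\subseteq K',\qquad x^\mu\phi(F_*K')\subseteq K.$$
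For $I=0$ this is immediate from the hypothesis. For $I\neq0$ it follows from the hypothesis and (1), since $\phi(F_*L^{[p]})\subseteq L$ for every ideal $L$.

Let $E$ be the fraction field of $R$. Choose a basis $b_1,\dots,b_\rho\in R$ of $E$ over $E^p$, where $\rho=\delta p^d$. Define $R$-linear maps
$$\psi_1:R^\rho\to F_*R,\quad(y_i)_i\mapsto c\sum_iy_i^pb_i,\qquad\qquad\psi_2:F_*R\to R^\rho,\quad y\mapsto\bigl(x^\mu\phi(b_iy)\bigr)_i.$$
The map $\psi_1$ is injective because the $b_i$ are independent. The map $\psi_2$ is injective because, for $y\ne0$, the $b_iy$ again form a basis, so $\phi$ cannot vanish on all of them. Both modules have rank $\rho$, so
$$W=\operatorname{coker}\psi_1\oplus\operatorname{coker}\psi_2$$
is a torsion module. It does not depend on $n$ or $s$.

We have $\psi_1(KR^\rho)\subseteq F_*K'$ and $\psi_2(F_*K')\subseteq KR^\rho$. Lemma 1 gives
$$\delta\,\ell(R/K')\le\rho\,\ell(R/K)+\ell(W/K'W),\qquad\rho\,\ell(R/K)\le\delta\,\ell(R/K')+\ell(W/KW).$$
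Put $\varepsilon_n(s)=q^{-d}\ell(W/K_n(s)W)$, which is $O(1/q)$ by (3). Dividing by $\rho q^d$ yields $-\varepsilon_n\le h_{n+1}-h_n\le\varepsilon_{n+1}$. Hence $h$ exists, and uniformly for $s\le T$,
$$|h(s)-h_n(s)|\le\sum_{j\ge0}\varepsilon_{n+j}(s)=O(1/q).\tag{4}$$
The constant depends only on $W$ and $B$. This proves A(1).

### Step 2: the Lipschitz bound in setting (I)

If $I=0$, then $h$ is constant on $(0,\infty)$. Otherwise $xK_n(s)\subseteq K_n(s+1/q)$ for every $s$. Lemma 1, applied to multiplication by $x$ on $R$, gives
$$0\le f_n(s)\le q^{1-d}\,\ell\bigl(R/(xR+K_n(s+1/q))\bigr).$$
By (3), applied to $R/xR$ and $T+1$, the right side is at most a constant $C'$ for $s\le T$. Summing, we get $0\le h_n(t)-h_n(s)\le C'\lceil(t-s)q\rceil/q$ for $s<t\le T$. Letting $n\to\infty$ proves A(3) in setting (I).

### Step 3: setting (II)

Replace $R$ by $R/\operatorname{ann}M$, so that $\dim R=d$. Let $P$ run over the primes with $\dim R/P=d$. By Steps 1 and 2, the function $g=\sum_P\ell(M_P)h_{R/P}$ exists and is Lipschitz on $(0,T]$.

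Fix $Q=p^j$ such that $y^Q=0$ for every nilpotent $y\in R$. The nilradical kills $U=F^j_*M$, so each $U_P$ is a vector space over the residue field $\kappa(P)$. Its dimension is
$$m_P=[\kappa(P):\kappa(P)^Q]\,\ell(M_P)=\delta^jQ^d\,\ell(M_P).$$
Thus $U$ and $V=\bigoplus_P(R/P)^{m_P}$ become isomorphic over $\prod_PR_P$, which is the localization of $R$ at the complement of $\bigcup P$. Clearing denominators gives maps $U\to V$ and $V\to U$ whose cokernels have dimension less than $d$.

By Lemma 1 and (3), the lengths of $U/K_n(s)U$ and $V/K_n(s)V$ differ by $O(q^{d-1})$. The first length equals $\delta^j\ell(M/K_n(s)^{[Q]}M)$. Applying Step 1 to each $R/P$, we obtain
$$(qQ)^{-d}\,\ell\bigl(M/K_n(s)^{[Q]}M\bigr)=g(s)+O(1/q)\quad\text{uniformly for }s\le T.$$
Now (2) gives
$$g(s-\mu/q)-O(1/q)\le h_{n+j}(s)\le g(s)+O(1/q).$$
Since $g$ is Lipschitz on $(0,T]$ and $j$ is fixed, $h_n=g+O(1/q)$ uniformly on compact subsets of $(0,\infty)$. For $s\le0$, both $h_n$ and $g$ vanish. So $h=g$, and Theorem A is proved. ∎

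## 4. Proof of Theorem B

On $(-\infty,0)$ we have $h=f=0$. We treat $s>0$ here and the single point $s=0$ in §5.

Fix $n$ and apply Lemma 2 to $N=M/J_nM$. Consider the polygon with vertices
$$X_a=\Bigl(\frac{a(a+1)\cdots(a+\mu-1)}{q^\mu},\ h_n(a/q)\Bigr),\qquad a=0,1,2,\dots$$
The edge from $X_a$ to $X_{a+1}$ has slope
$$\sigma(a)=\frac{q^{\mu-d}\,D(a)}{\mu\,(a+1)\cdots(a+\mu-1)},$$
where the product in the denominator is empty if $\mu=1$. Lemma 2 says exactly that $\sigma(a+1)\le\sigma(a)$. So the polygon is concave.

Let $0\le u<s<v$. For large $n$, the slope $\sigma(\lceil sq\rceil)$ is at least that of the chord $X_{\lceil sq\rceil}X_{\lceil vq\rceil}$ and at most that of the chord $X_{\lceil uq\rceil}X_{\lceil sq\rceil}$. As $n\to\infty$, we have $X_{\lceil tq\rceil}\to(t^\mu,h(t))$ for each $t\ge0$. Also $f_n(s)=q^{1-d}D(\lceil sq\rceil)=(\mu s^{\mu-1}+o(1))\,\sigma(\lceil sq\rceil)$. Hence
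$$\mu s^{\mu-1}\,\frac{h(v)-h(s)}{v^\mu-s^\mu}\le\liminf f_n(s)\le\limsup f_n(s)\le\mu s^{\mu-1}\,\frac{h(s)-h(u)}{s^\mu-u^\mu}.\tag{5}$$

The inequality between the outer terms says that $\Phi(t)=h(t^{1/\mu})$ is concave. Then $h'_\pm(s)=\mu s^{\mu-1}\Phi'_\pm(s^\mu)$, which proves B(1). Letting $u,v\to s$ in (5) proves B(2).

By B(2), $f$ extends $h'$ on $(0,\infty)$, so its domain is dense. By B(2) and the one-sided limits of $\Phi'_\pm$, we have, within that domain,
$$\lim_{t\downarrow s}f(t)=h'_+(s),\qquad\lim_{t\uparrow s}f(t)=h'_-(s).$$
If (a) holds, both limits equal $h'(s)=f(s)$. Then $f$ and its restriction $h'$ are continuous at $s$, which gives (b) and (c). If (c) holds, then $h'_+(s)=f(s)=h'_-(s)$, which is (a). Finally, (b) trivially implies (a). ∎

Since $h$ is locally Lipschitz on $(0,\infty)$, it follows that $h(t)-h(s)=\int_s^tf$ for $0<s<t$.

## 5. The endpoints

Throughout this section we are in the basic case.

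### Proof of Theorem C

If $I=0$, then $r=0$ and $h(s)=e_{HK}(J)=\gamma$ for $s>0$. Assume $I\ne0$, so that $r\ge1$. Choose $0\ne z\in R$ killing the module $W$ of Step 1.

For an ideal $L$ of finite colength and $Q=p^j$, we have the standard bound
$$\ell(W/L^{[Q]}W)\le\ell(R/L)\,\ell(W/\mathfrak m^{[Q]}W)\le C_1\,\ell(R/L)\,Q^{d-1},$$
with $C_1$ depending only on $W$. Indeed, if $L'\subset L''=L'+yR$ is a step in a composition series of $R/L$, then $y^Q$ maps $W/\mathfrak m^{[Q]}W$ onto $L''^{[Q]}W/L'^{[Q]}W$.

Take $L=zR+I^a+J^{[q]}$ for an integer $a\ge1$. By (2), $L^{[Q]}W\subseteq K_{n+j}(a/q)W$, so $q^d\varepsilon_{n+j}(a/q)\le C_1p^{-j}\ell(R/L)$. Then (4) becomes
$$\bigl|q^dh(a/q)-\ell(R/(I^a+J^{[q]}))\bigr|\le2C_1\,\ell\bigl(R/(zR+I^a+J^{[q]})\bigr).\tag{6}$$

Let $P$ run over the primes in the definition of $\gamma$. For every ideal $\mathfrak a\supseteq I^a$,
$$\lim_{n\to\infty}q^{-d'}\ell\bigl(R/(\mathfrak a+J^{[q]})\bigr)=\sum_Pe_{HK}(J,R/P)\,\ell(R_P/\mathfrak aR_P).$$
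This is A(2) for the ring $R/\mathfrak a$ and the ideals $0$ and $J$; both sides vanish if $\dim R/\mathfrak a<d'$. Each $R_P$ is a domain of dimension $r$. So the right side is $\gamma a^r+O(a^{r-1})$ for $\mathfrak a=I^a$, and it is $O(a^{r-1})$ for $\mathfrak a=zR+I^a$. Dividing (6) by $q^{d'}$ gives a constant $C_2$ with
$$\limsup_{n\to\infty}\bigl|q^rh(a/q)-\gamma a^r\bigr|\le C_2\,a^{r-1}\qquad\text{for all }a\ge1.\tag{7}$$

Fix an integer $A\ge1$. For $0<s<1$, choose $q$ with $A\le sq<pA$ and put $a=\lfloor sq\rfloor$. Since $h$ is nondecreasing,
$$\frac{q^rh(a/q)}{(a+1)^r}\le\frac{h(s)}{s^r}\le\frac{q^rh((a+1)/q)}{a^r}.$$
As $s\to0$, we have $q\to\infty$, while $a$ stays in a finite set of integers that are at least $A$. By (7), the upper and lower limits of $h(s)/s^r$ are both $\gamma+O(1/A)$. Now let $A\to\infty$. ∎

### Theorem B(3) at $s=0$

We have $h(s)\sim\gamma s^r$ as $s\downarrow0$, with $\gamma>0$. We also have $f_n(0)\sim q^{1-r}e_{HK}(J,R/I)$, with $e_{HK}(J,R/I)>0$. Recall that $h=f=0$ on $(-\infty,0)$.

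If $r\le1$, then $h$ is not differentiable at $0$ and $f_n(0)$ does not tend to $0$. So (a), (b) and (c) all fail.

If $r\ge2$, then $h'(0)=f(0)=0$. Taking $u=0$ in (5) gives $0\le f(s)\le\mu h(s)/s\to0$ as $s\downarrow0$ in the domain of $f$. So (a), (b) and (c) all hold. ∎

### Proof of Theorem D

We use the Hochster–Huneke criterion: for $\mathfrak m$-primary ideals $L\subseteq L'$ in an $F$-finite local domain, $e_{HK}(L)=e_{HK}(L')$ if and only if $L'\subseteq L^*$ ([HH, Theorem 8.17]; see also [Hu, Proposition 5.4 and Theorem 5.5]).

Let $a\ge1$ be an integer. Apply (2) at $s=a/q$ and at $s=(a+\mu)/q$, and let $j\to\infty$. This gives
$$h(a/q)\le q^{-d}\,e_{HK}(I^a+J^{[q]})\le h((a+\mu)/q)\le e_{HK}(J).$$
By the criterion, the second term equals $e_{HK}(J)$ exactly when $a>\nu_n$.

If $a/q>\alpha$, all four terms are equal, so $a>\nu_n$. Thus $\nu_n/q\le\alpha$. If $a=\nu_n+1$, the last three terms are equal. Since $h$ is nondecreasing and bounded by $e_{HK}(J)$, this gives $\alpha\le(\nu_n+1+\mu)/q$.

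Finally, take $y\in I^{\nu_n}\setminus(J^{[q]})^*$. By the definition of tight closure, $y^p\notin(J^{[pq]})^*$. Hence $\nu_{n+1}\ge p\nu_n$. ∎
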